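\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\def\B{\mathcal B}
\def\C{\mathbb C}
\def\d{\mathrm{d}}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\HL{{\mathcal H}_{\Lambda}}
\def\h{\mathfrak h}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\R{\mathbb R}
\def\X{\mathcal X}
\def\e{\mathrm{e}}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\sgn{\mathop{\mathrm{sgn}}\nolimits}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Wave operators and resonances for the Friedrichs-Faddeev model: the optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the remainder in the formula of Isozaki and Richard for the wave operators of the Friedrichs-Faddeev model. If the kernel of the perturbation is H\"older continuous of exponent $1/2$, we prove that the scattering matrix is continuous, and that the remainder is compact if and only if there is no resonance. This gives the optimal condition on the modulus of continuity of the kernel, with no assumption on embedded eigenvalues. For smaller exponents the criterion remains true when the scattering matrix is continuous, and can fail otherwise.
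\end{abstract}

\section{Introduction}

For many pairs $(H_0,H)$ of self-adjoint operators, the wave operators
$$
W_\pm:=s\hbox{-}\!\!\lim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}
$$
are determined by the scattering operator $S:=W_+^*W_-$ up to a compact term. More precisely,
\begin{equation}\label{formula}
W_-=1+\boldsymbol{\varphi}(D)(S-1)+K,
\end{equation}
where $\boldsymbol{\varphi}$ is a universal function, $D$ is conjugate to a rescaled energy, and $K$ is compact. Such formulae were put forward by Kellendonk and Richard because they turn Levinson's theorem into an index theorem, see \cite{KR} and the review \cite{Ric}. They are known, for instance, for Schr\"odinger operators in $\R^3$ \cite{RT3} and on the half-line \cite{Ino}. In dimensions $2$ and $4$, threshold resonances can add a further term \cite{ANRR,AR}.

In the Friedrichs-Faddeev model, $H_0$ is the multiplication by the variable on an interval, and $H-H_0$ is an integral operator whose kernel $v$ is H\"older continuous of exponent $\alpha_0$. Isozaki and Richard \cite{IR} derived \eqref{formula} for this model. They proved that $K$ is compact in two situations: when $\alpha_0>1/2$ and $H$ has no embedded eigenvalue, and when $v$ has a derivative which is H\"older continuous of exponent larger than $1/2$ and vanishes at the endpoints. Their proof that the scattering matrix is continuous at embedded eigenvalues also needs a H\"older continuous derivative. For rank one perturbations on the line, Richard and Tiedra de Aldecoa \cite{RT}, relying on \cite{Als}, needed only an exponent larger than $1/2$ near the singular points. We know of no later weakening of these hypotheses.

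The aim of this paper is to decide when $K$ is compact. Call \emph{resonance} a point $\lambda_0$ of the interval at which $H\psi=\lambda_0\psi$ has a solution in $L^1\setminus L^2$. We prove that for $\alpha_0\ge1/2$ the scattering matrix is always continuous, and that \emph{$K$ is compact if and only if there is no resonance} (Theorem \ref{main}). Consequently, $K$ is compact as soon as the modulus of continuity $\omega$ of $v$ satisfies
$$
\int_0^1\omega(\tau)^2\,\tau^{-2}\,\d\tau<\infty ,
$$
and in particular for every $\alpha_0>1/2$. This condition cannot be weakened (Proposition \ref{ex1}). For $0<\alpha_0<1/2$ the same criterion holds provided that the scattering matrix is continuous. Without this proviso we give no complete criterion, but we show that none can be expressed in terms of $S$, the eigenvalues and the resonances (Proposition \ref{ex2}).

The model goes back to Friedrichs \cite{Fried} and Faddeev \cite{Fad}, and is presented in \cite[Sec.~4.1 \& 4.2]{Y}. The exponent $1/2$ is known to be critical for the finiteness of the singular spectrum \cite{DNY,PP}. That finiteness reappears in our proofs, and we do not claim it as new. Section \ref{secframe} contains the stationary theory and a finite rank reduction near a singular point, and Section \ref{secmain} the main statement. Section \ref{seceasy} treats the case $\alpha_0>1/2$ by extending an argument of \cite{RT}. The three parts of the main theorem are proved in Sections \ref{seccont} to \ref{secres}, and Section \ref{secex} contains the two examples.

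\section{Framework}\label{secframe}

Let $\Lambda:=[a,b]$ be a finite interval, $\h$ a separable Hilbert space and $\HL:=L^2(\Lambda;\h)$. Scalar products are linear in the second argument. Functions on $\Lambda$ are extended by $0$ to $\R$, and bounded functions are identified with multiplication operators. Throughout the paper, $v:\Lambda\times\Lambda\to\K(\h)$ is H\"older continuous in norm of some exponent $\alpha_0\in(0,1]$, vanishes on the boundary of $\Lambda\times\Lambda$, and satisfies $v(\lambda,\mu)=v(\mu,\lambda)^*$. We set
$$
[H_0f](\lambda):=\lambda f(\lambda),\qquad [Vf](\lambda):=\int_\Lambda v(\lambda,\mu)f(\mu)\,\d\mu,\qquad H:=H_0+V,
$$
and write $R_0(z)$, $R(z)$ for the resolvents of $H_0$, $H$. We shall often use that an integral operator is compact if its kernel is a square integrable $\K(\h)$-valued function.

The operator $H$ also acts in $L^1(\Lambda;\h)$. For $\lambda_0\in\Lambda$ we put
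$$
\E(\lambda_0):=\{\psi\in L^1(\Lambda;\h)\mid H\psi=\lambda_0\psi\},\qquad
\N:=\{\lambda_0\in\Lambda\mid\E(\lambda_0)\ne\{0\}\},
$$
and we call $\lambda_0$ a \emph{resonance} if $\E(\lambda_0)\not\subset\HL$. If $\psi\in\E(\lambda_0)$, the function $(\cdot-\lambda_0)\psi=-V\psi$ is H\"older continuous, and it vanishes at $\lambda_0$ since $\psi$ is integrable. Thus
\begin{equation}\label{psi}
\|\psi(\lambda)\|\le\|\psi\|_{L^1}\frac{\omega_v(|\lambda-\lambda_0|)}{|\lambda-\lambda_0|},\qquad
\omega_v(\tau):=\sup_{\mu,\ |\lambda-\lambda'|\le\tau}\|v(\lambda,\mu)-v(\lambda',\mu)\|.
\end{equation}

The stationary theory is classical \cite{Fad,Y}. Since it is usually stated for $\alpha_0>1/2$, we include the proofs of what we need. Let $\Pi_\pm$ be the closed upper and lower half-planes, whose real points are read as $\mu\pm i0$. Recall Privalov's theorem: let $h$ be H\"older continuous of exponent in $(0,1)$, with values in a Banach space and support in a fixed bounded interval. Then $\int h(\nu)(\nu-z)^{-1}\d\nu$ is bounded and H\"older continuous of the same exponent on $\Pi_\pm$, with norm controlled by that of $h$, and its jump across $\R$ is $2\pi ih$.

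Fix $\beta\in(0,\alpha_0)$ and set $\sigma:=\min(\beta,\alpha_0-\beta)\le1/2$. Let $\X$ be the Banach space of $\beta$-H\"older functions $\Lambda\to\h$ which vanish at $a$ and $b$, and let $A(z):=-VR_0(z)$.

\begin{Lemma}\label{lemA}
The map $\Pi_\pm\ni z\mapsto A(z)\in\K(\X)$ is well defined and $\sigma$-H\"older continuous. The operator $1-A(z)$ is invertible for $z\notin\R$, and for $\lambda_0\in\Lambda$ one has
$\ker\big(1-A(\lambda_0\pm i0)\big)=\{(\cdot-\lambda_0)\psi\mid\psi\in\E(\lambda_0)\}$.
\end{Lemma}

\begin{proof}
The map $\nu\mapsto v(\cdot,\nu)\in\B(\h,\X)$ is H\"older continuous of exponent $\alpha_0-\beta$. By Privalov's theorem, $A(z)$ is thus bounded and $\sigma$-H\"older in $z$. For the same reason it maps $\X$ boundedly into the $\beta'$-H\"older functions if $\beta<\beta'<\alpha_0$. Let $p_n$ be finite rank projections increasing to $1$ in $\h$. Then $p_nA(z)$ is compact by the Arzel\`a-Ascoli theorem. Since $p_nv\to v$ uniformly, hence in the $\beta'$-H\"older norm, $A(z)$ is compact.

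If $g=A(z)g$ with $z\notin\R$, then $(H-z)R_0(z)g=0$ and $g=0$. Suppose that $g=A(\lambda_0\pm i0)g$, and let $z=\lambda_0\pm i\varepsilon$. The number $\langle A(z)g,R_0(z)g\rangle$ is real, and differs from $\langle g,R_0(z)g\rangle$ by $O(\|g-A(z)g\|_\X)=o(1)$. As $\Im\langle g,R_0(z)g\rangle\to\pm\pi\|g(\lambda_0)\|^2$, we get $g(\lambda_0)=0$. Then $\psi:=g/(\cdot-\lambda_0)$ is integrable and $g=-V\psi$. The converse follows from the remark preceding \eqref{psi}.
\end{proof}

Hence $\N$ is closed and each $\E(\lambda_0)$ has finite dimension. Wherever it exists we set $G(z):=(1-A(z))^{-1}$, so that $R(z)=R_0(z)G(z)$ on $\X$ for $z\notin\R$. The operator $G(z)V=V-VR(z)V$ has the kernel given by $t(\lambda,\mu,z)\zeta:=[G(z)v(\cdot,\mu)\zeta](\lambda)$ for $\zeta\in\h$. Locally in $z$, this kernel is jointly H\"older continuous, and uniformly $\beta$-H\"older in $\lambda$. It satisfies $t(\lambda,\mu,z)^*=t(\mu,\lambda,\bar z)$, it vanishes on the boundary of $\Lambda\times\Lambda$, and it is $\K(\h)$-valued because $G(z)V=V+A(z)G(z)V$.

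Our main tool is a finite rank perturbation which removes a given point from $\N$. Whenever we work near such a point, we translate it to $0$. Let $m:=\dim\E(0)$ and let $\Psi:\C^m\to\E(0)$ be a linear bijection. Linear maps from $\C^m$ to a space of functions are also regarded as $\B(\C^m,\h)$-valued functions. Since test functions separate the elements of $\E(0)$, there is $\Gamma:\C^m\to C_c^\infty\big((a,b);\h\big)$ such that $\Gamma^*\Psi:=\int\Gamma(\nu)^*\Psi(\nu)\,\d\nu=-1$. We set
$$
g(\nu):=\nu\Psi(\nu),\qquad V_1:=V-\Gamma\Gamma^*,\qquad H_1:=H_0+V_1 .
$$
The kernel of $V_1$ satisfies the same assumptions as $v$. Objects associated with $H_1$ carry the index $1$.

\begin{Lemma}\label{lemred}
One has $H_1\Psi=\Gamma$, and there is $\delta_0>0$ such that $G_1(z)$ exists for $z\in\Pi_\pm$ with $|z|\le\delta_0$. For these $z$, the functions
$$
\gamma(z):=G_1(z)\Gamma,\qquad M(z):=1+\Gamma^*R_1(z)\Gamma,\qquad\Delta(z):=\det M(z)
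$$
are $\sigma$-H\"older continuous, and $M(0)=0$. The operator $G(z)$ exists if and only if $\Delta(z)\neq0$, and then
\begin{align}
G(z)&=G_1(z)-\gamma(z)M(z)^{-1}\Gamma^*R_1(z),\qquad G(z)\Gamma=\gamma(z)M(z)^{-1},\label{G}\\
t(\lambda,\mu,z)&=t_1(\lambda,\mu,z)+[\gamma(z)](\lambda)\,M(z)^{-1}\,[\gamma(\bar z)](\mu)^*.\label{t}
\end{align}
The zeros of $\Delta(\cdot+i0)$ in $(-\delta_0,\delta_0)$ form a set of measure zero.
\end{Lemma}

\begin{proof}
Clearly $H_1\Psi=-\Gamma\Gamma^*\Psi=\Gamma$. If $\psi\in\E_1(0)$, then $\Gamma^*\psi=\Psi^*H_1\psi=0$. Thus $H\psi=0$, so that $\psi=\Psi c$ with $c=-\Gamma^*\psi=0$. Therefore $0\notin\N_1$, and Lemma \ref{lemA} provides $\delta_0$ and the H\"older continuity. From $g+V_1\Psi=\Gamma$ we obtain $\gamma(0)=g$ and $M(0)=1+\Gamma^*\Psi=0$.

Next, $1-A(z)=(1-A_1(z))\big(1+\gamma(z)\Gamma^*R_0(z)\big)$. The last factor is invertible if and only if $1+\Gamma^*R_0(z)\gamma(z)=M(z)$ is, and its inversion gives \eqref{G}. Formula \eqref{t} follows, since $\gamma(\bar z)^*=\Gamma^*(1-R_1(z)V_1)$ for $z\notin\R$. Finally, $\Delta$ is analytic and non-zero in the open upper half-disc and continuous up to its boundary. The last assertion is thus the uniqueness theorem of F.~and M.~Riesz.
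\end{proof}

In particular $\N$ has measure zero, and $\D:=C_c^\infty\big((a,b)\setminus\N;\h\big)$ is dense in $\HL$. For $\mu\in\Lambda\setminus\N$ and $\lambda\in\R$ we set
$$
s(\mu):=1-2\pi i\,t(\mu,\mu,\mu+i0),\qquad
k(\lambda,\mu):=-\frac{t(\lambda,\mu,\mu+i0)-t(\mu,\mu,\mu+i0)}{\lambda-\mu}.
$$
The function $s$ is continuous on $\Lambda\setminus\N$. We say that \emph{$s$ is continuous on $\Lambda$} if it has a norm-continuous extension to $\Lambda$. If a bounded function $\chi$ vanishes near $\N$, then
\begin{equation}\label{local}
\hbox{the kernel }k(\lambda,\mu)\chi(\mu)\hbox{ defines a compact operator from }\HL\hbox{ to }L^2(\R;\h).
\end{equation}
Indeed, its norm is at most $C\min(|\lambda-\mu|^{\beta-1},|\lambda-\mu|^{-1})$. The part $|\lambda-\mu|>\varepsilon$ is square integrable, and the rest gives an operator of norm $O(\varepsilon^\beta)$ by the Schur test.

Let $Q$ be the orthogonal projection of $L^2(\R;\h)$ onto the Hardy space of the lower half-plane, and $T$ its compression to $\HL$:
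$$
[Qf](\lambda):=\frac1{2\pi i}\int_\R\frac{f(\mu)}{\lambda-\mu-i0}\,\d\mu,\qquad T:=1_\Lambda Q1_\Lambda .
$$

\begin{Proposition}\label{stat}
The wave operators exist, and their range is the spectral subspace of $H$ for $\Lambda\setminus\N$. For $f\in\X$ one has $[W_\pm^*f](\mu)=[G(\mu\pm i0)f](\mu)$. The operator $S$ is the multiplication by $s$, and
\begin{equation}\label{defK}
K:=W_--1-T(S-1)
\end{equation}
acts on $\D$ as the integral operator with kernel $k$.
\end{Proposition}

\begin{proof}
For $f\in\X$ put $[\F_\pm f](\mu):=[G(\mu\pm i0)f](\mu)$. As $\varepsilon\searrow0$, locally uniformly on $\Lambda\setminus\N$,
\begin{equation}\label{stone}
\Im\langle f,R(\mu+i\varepsilon)f\rangle=\varepsilon\|R_0(\mu\pm i\varepsilon)G(\mu\pm i\varepsilon)f\|^2\to\pi\|[\F_\pm f](\mu)\|^2 .
\end{equation}
By Stone's formula, $\F_\pm$ extends to a bounded operator, and $\F_\pm^*\F_\pm$ is the spectral projection of $H$ for $\Lambda\setminus\N$. The identity $G(z)(H-z)f=(H_0-z)f$ gives $\F_\pm H=H_0\F_\pm$. From $G(z)=1-G(z)VR_0(z)$ we get, for $\varphi\in\D$,
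$$
[\F_\pm^*\varphi](\lambda)=\varphi(\lambda)-\int_\Lambda\frac{t(\lambda,\mu,\mu\mp i0)}{\lambda-\mu\pm i0}\,\varphi(\mu)\,\d\mu .
$$
Thus $\F_-^*\varphi=\varphi+T(s-1)\varphi+K_-\varphi$ and $\F_+^*\varphi=\varphi+(1-T)(s^*-1)\varphi+K_+\varphi$, where $K_-$ has the kernel $k$ and the kernel of $K_+$ also satisfies \eqref{local}.

Now $T\e^{-i\tau H_0}\to0$ strongly as $\tau\to-\infty$, and $(1-T)\e^{-i\tau H_0}\to0$ strongly as $\tau\to+\infty$. Hence $(\F_\pm^*-1)\e^{-i\tau H_0}\varphi\to0$ as $\tau\to\pm\infty$, which means that $W_\pm=\F_\pm^*$. Likewise $(W_--s)\e^{-i\tau H_0}\varphi\to0$ as $\tau\to+\infty$, which means that $W_-=W_+s$.
\end{proof}

\section{The formula in the rescaled energy representation}\label{secmain}

Following \cite{BSB,IR}, let $U:\HL\to L^2(\R;\h)$ be the unitary map
$$
[Uf](x):=\sqrt{\frac{b-a}2}\,\frac1{\cosh x}\,f\Big(\frac{a+b\,\e^{2x}}{1+\e^{2x}}\Big),
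$$
and let $D:=-i\frac{\d}{\d x}$. It is shown in \cite[Sec.~3]{IR} that $UTU^{-1}=\frac12\{1-\tanh(\frac\pi2D)\}$. With $\widetilde S:=USU^{-1}$ and $\widetilde K:=UKU^{-1}$, relation \eqref{defK} becomes
$$
U(W_--1)U^{-1}=\tfrac12\big\{1-\tanh(\tfrac\pi2D)\big\}(\widetilde S-1)+\widetilde K .
$$
This is the precise form of \eqref{formula}. Our main result concerns its remainder.

\begin{Theorem}\label{main}
Let $\alpha_0\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\alpha_0\ge1/2$, then $s$ is continuous on $\Lambda$, with $s(a)=s(b)=1$.
\item[(ii)] If $s$ is continuous on $\Lambda$ and there is no resonance, then $K$ is compact.
\item[(iii)] If $K$ is compact, there is no resonance in $(a,b)$. If in addition $s$ is continuous on $\Lambda$, there is no resonance in $\Lambda$.
\end{enumerate}
In particular, for $\alpha_0\ge1/2$ the operator $K$ is compact if and only if there is no resonance.
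\end{Theorem}

\begin{Corollary}\label{coromega}
If $\int_0^1\omega_v(\tau)^2\tau^{-2}\d\tau<\infty$, and in particular if $\alpha_0>1/2$, then $s$ is continuous on $\Lambda$ and $K$ is compact.
\end{Corollary}

\begin{proof}
Since $\omega_v(\tau)^2/(2\tau)\le\int_\tau^{2\tau}\omega_v(x)^2x^{-2}\d x$, one can take $\alpha_0=1/2$. By \eqref{psi} there is no resonance.
\end{proof}

Because $W_+=W_-S^*$, the same statements apply to the remainder in
$$
U(W_+-1)U^{-1}=\tfrac12\big\{1+\tanh(\tfrac\pi2D)\big\}(\widetilde S^*-1)+\widetilde K\widetilde S^* .
$$
Levinson's theorem, in the form of an index theorem, also follows. The short argument is given at the end of Section \ref{secres}.

\begin{Corollary}\label{corlev}
If $s$ is continuous on $\Lambda$ and there is no resonance, then $1+T(S-1)$ is a Fredholm operator. Its index is minus the number of eigenvalues of $H$, counted with multiplicity and embedded ones included.
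\end{Corollary}

\section{Compactness, the easy case}\label{seceasy}

We first collect some relations which hold for every $\alpha_0>0$. Let $0\in\N$ and $I_\delta:=(-\delta,\delta)$. For $\mu\in I_{\delta_0}$ we set
$$
u(\mu):=[\gamma(\mu-i0)](\mu),\qquad\phi(\mu):=u(\mu)M(\mu-i0)^{-1},
$$
the second function being defined where $\Delta\ne0$. Both vanish outside $\Lambda$. By Proposition \ref{stat} and \eqref{G}, they are the restrictions to $I_{\delta_0}$ of $W_{1,-}^*\Gamma$ and $W_-^*\Gamma$. In particular, \emph{$\phi$ is square integrable}. Relation \eqref{stone} for $H_1$ gives
\begin{equation}\label{LB}
M(\mu\pm i0)=L(\mu)\pm iB(\mu),\qquad L(\mu)=L(\mu)^*,\qquad B(\mu)=\pi u(\mu)^*u(\mu).
\end{equation}
Since $W_{1,+}^*=S_1W_{1,-}^*$, one has $[\gamma(\mu+i0)](\mu)=s_1(\mu)u(\mu)$. For $\mu\in I_{\delta_0}\cap\Lambda\setminus\N$, formula \eqref{t} therefore yields
\begin{align}
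t(\lambda,\mu,\mu+i0)&=t_1(\lambda,\mu,\mu+i0)+[\gamma(\mu+i0)](\lambda)\,\phi(\mu)^*,\label{tphi}\\
s(\mu)&=s_1(\mu)\big\{1-2\pi i\,u(\mu)\phi(\mu)^*\big\}.\label{s}
\end{align}

For $\alpha_0>1/2$ these relations already give more than compactness. The argument extends the one used in \cite[Sec.~2]{RT} for rank one perturbations.

\begin{Proposition}\label{easy}
If $\alpha_0>1/2$, then $\int_\Lambda\int_\Lambda\|k(\lambda,\mu)\|^2\,\d\lambda\,\d\mu<\infty$.
\end{Proposition}

\begin{proof}
Take $\beta>1/2$. For $\mu$ near a point of $\Lambda\setminus\N$ one has $\|k(\lambda,\mu)\|\le C|\lambda-\mu|^{\beta-1}$. For $\mu$ near a point of $\N$, \eqref{tphi} gives $\|k(\lambda,\mu)\|\le C|\lambda-\mu|^{\beta-1}(1+\|\phi(\mu)\|)$. Both bounds are square integrable, and $\Lambda$ is compact.
\end{proof}

\section{Continuity of the scattering matrix}\label{seccont}

In this section we prove Theorem \ref{main}(i). Resonances are allowed. Since $s_1$ is continuous near $0$ and equals $1$ at an endpoint of $\Lambda$, the following statement suffices.

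\begin{Proposition}\label{cont}
Let $\alpha_0\ge1/2$ and $0\in\N$. Then $0$ is isolated in $\N$, and $s(\mu)\to s_1(0)$ as $\mu\to0$.
\end{Proposition}

\begin{proof}
We may take $\alpha_0=1/2$ and $\beta=1/4$. For non-real $z$ with $|z|\le\delta_0$ one has
\begin{equation}\label{ident}
\gamma(z)-g=-zG_1(z)V_1R_0(z)\Psi,\qquad M(z)=z\int\frac{\Psi(\nu)^*[\gamma(z)](\nu)}{\nu-z}\,\d\nu .
\end{equation}
The first identity follows by applying $1-A_1(z)$ and using $\Gamma=g+V_1\Psi$. The second one follows from $\Gamma^*R_1(z)\Gamma=\Psi^*H_1R_1(z)\Gamma=-1+z\Psi^*R_1(z)\Gamma$.

(a) The matrix $N(r):=\int_{|\nu|>r}\Psi(\nu)^*\Psi(\nu)\,\d\nu$ increases as $r\searrow0$ and is invertible for small $r$. So $N_r:=N(r)^{-1/2}$ has a limit $N_0$, and $\Psi N_0$ is square integrable by Fatou's lemma. The functions $g_r(x):=r^{-1/2}g(rx)N_r$ satisfy
\begin{equation}\label{gr}
g_r(0)=0,\qquad\|g_r(x)-g_r(y)\|\le C|x-y|^{1/2},\qquad\int_{|x|>1}\frac{g_r(x)^*g_r(x)}{x^2}\,\d x=1 .
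\end{equation}
For fixed $\varrho>1$, and as $r\to0$,
$$
\int_{1/\varrho<|x|<\varrho}\frac{\|r^{-1/2}g(rx)N_0\|^2}{x^2}\,\d x=\int_{r/\varrho<|\nu|<\varrho r}\|\Psi(\nu)N_0\|^2\,\d\nu\to0 .
$$
Moreover $\|g_r(x)-r^{-1/2}g(rx)N_0\|\le C|x|^{1/2}\|N_r-N_0\|$. Thus $g_r\to0$ in $L^2_{\rm loc}(\R\setminus\{0\})$. By \eqref{gr}, $g_r\to0$ locally uniformly on $\R$, and then locally in the $1/4$-H\"older norm.

(b) Write $z=r\hat z$ with $|\hat z|=1$. Let $h$ be a bounded $1/4$-H\"older function with values in $\B(\h,E)$, where $E$ is a Banach space. We claim that, uniformly in $\hat z\notin\R$ and $h$,
\begin{equation}\label{key}
\int\frac{h(\nu)\Psi(\nu)N_r}{\nu-z}\,\d\nu=r^{-1/2}\int\frac{h(rx)g_r(x)}{x(x-\hat z)}\,\d x=o(r^{-1/2})\,\|h\|_{C^{1/4}} .
\end{equation}
Let $\theta$ be a smooth function equal to $1$ for $\frac12\le|x|\le2$ and supported in $\frac14\le|x|\le4$. The part of the second integral containing $\theta$ is $o(1)\|h\|_{C^{1/4}}$, by (a) and Privalov's theorem. In the part containing $1-\theta$, the integrand is bounded by $C\|h\|_\infty\|g_r(x)\|\,|x|^{-1}(1+|x|)^{-1}$. Since $\|g_r(x)\|\le C|x|^{1/2}$, dominated convergence proves the claim.

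The same splitting gives
\begin{equation}\label{key2}
N_r\int\frac{\Psi(\nu)^*g(\nu)}{\nu-z}\,\d\nu\,N_r-1=\int g_r(x)^*g_r(x)\Big\{\frac1{x(x-\hat z)}-\frac{1_{|x|>1}}{x^2}\Big\}\d x=o(1).
\end{equation}
Indeed, on the support of $1-\theta$ the bracket is $O\big(|x|^{-1}(1+|x|)^{-2}\big)$.

(c) Apply \eqref{key} to $h(\nu)=v_1(\cdot,\nu)\in\B(\h,\X)$. By \eqref{ident}, $\|(\gamma(z)-g)N_r\|_\X=o(r^{1/2})$. Next apply \eqref{key}, at the point $\bar z$, to $h(\nu)=\big([\gamma(z)-g](\nu)N_r\big)^*$ and take adjoints. Together with \eqref{ident} and \eqref{key2}, this gives
$$
N_rM(z)N_r=z\big(1+o(1)\big).
$$
By continuity both estimates extend to $z=\mu\pm i0$ with $r=|\mu|$. Hence $\Delta(\mu+i0)\ne0$ for small $\mu\ne0$, and $\|u(\mu)N_r\|\le r^{1/2}\|g_r(\sgn\mu)\|+o(r^{1/2})=o(r^{1/2})$. It follows that $u(\mu)\phi(\mu)^*=u(\mu)M(\mu+i0)^{-1}u(\mu)^*\to0$, and we conclude by \eqref{s}.
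\end{proof}

\section{Compactness, the general case}\label{secgen}

We now prove Theorem \ref{main}(ii). In this section $\alpha_0>0$ is arbitrary, $s$ is continuous on $\Lambda$, and there is no resonance. The kernel $k$ is no longer estimated pointwise. We show instead that $W_-$ is close in norm to $W_{1,-}$ at energies close to a point of $\N$.

Let $0\in\N$. Then $\Psi$ takes its values in $\HL$, and $H_1\Psi=\Gamma$ implies that $u(\mu)=\mu f(\mu)$, with $f:=W_{1,-}^*\Psi$ square integrable. So $\|u(\mu)\phi(\mu)^*\|/|\mu|$ is integrable near $0$. By \eqref{s}, $u(\mu)\phi(\mu)^*$ has a limit as $\mu\to0$ in $\Lambda\setminus\N$, and this limit must be $0$. Thus
$$
\varepsilon(\delta):=\pi\mathop{\rm ess\,sup}_{|\mu|<\delta}\|u(\mu)\phi(\mu)^*\|\to0\qquad\hbox{as }\delta\to0 .
$$
The first step is to deduce that the matrices $M(\mu+i0)/\mu$ are sectorial.

\begin{Lemma}\label{sector}
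There is $\delta_1\in(0,\delta_0)$ such that $\varepsilon(\delta_1)\le1/2$ and $\N\cap I_{\delta_1}=\{0\}$, and such that for $\delta\le\delta_1$ and almost every $\mu\in I_\delta$
$$
L(\mu)/\mu>0,\qquad B(\mu)\le2\varepsilon(\delta)\,|L(\mu)| .
$$
\end{Lemma}

\begin{proof}
Suppose that $\varepsilon(\delta)\le1/2$. For almost every $\mu\in I_\delta$ the matrix $M=M(\mu+i0)$ is invertible. By \eqref{LB} and the polar decomposition of $u(\mu)$, the matrix $\kappa_0:=B^{1/2}M^{-1}B^{1/2}$ has norm at most $\varepsilon(\delta)$. Hence $L=M-iB$ is invertible, and the self-adjoint matrix $\kappa:=B^{1/2}L^{-1}B^{1/2}=(1-i\kappa_0)^{-1}\kappa_0$ has norm at most $2\varepsilon(\delta)$. If $L$ is definite, this is the second inequality of the statement. So we have to compute the number $n(\mu)$ of negative eigenvalues of $L(\mu)$.

For $z\in\Pi_+$ one has $\Im M(z)\ge0$. Where $\Delta(z)\ne0$, let $\xi(z)$ be the sum of the arguments, taken in $[0,\pi]$, of the eigenvalues of $M(z)$. This is a continuous argument of $\Delta$. Following the path $L+i\tau B$, $\tau\in[0,1]$, whose determinant is $\det L\det(1+i\tau\kappa)$, we find
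$$
\xi(\mu+i0)=\pi n(\mu)+\vartheta(\mu),\qquad\vartheta:=\Tr\arctan\kappa .
$$
Choose $\delta_2<\delta_0$ with $\varepsilon(\delta_2)\le1/2$ and $|\vartheta|\le\pi\sigma/4$ almost everywhere on $I_{\delta_2}$. For $\Im z>0$ and $|z|<\delta_0$ set
$$
\ell(z):=\frac1\pi\int_{I_{\delta_2}}\frac{\vartheta(\nu)}{\nu-z}\,\d\nu,\qquad\Theta(z):=\Delta(z)\,\e^{-\ell(z)} .
$$
Then
\begin{equation}\label{ell}
|\Im\ell(x+iy)|\le\frac{\pi\sigma}4,\qquad|\Re\ell(x+iy)|\le\frac\sigma2\ln\frac1y+C .
\end{equation}
By the first bound, $|\e^{-2\ell}|\le\sqrt2\,\Re\e^{-2\ell}$, and the right-hand side is a positive harmonic function. So $\Theta(\cdot+iy)$ is bounded in $L^2(I_{\delta_2})$ as $y\searrow0$. It converges almost everywhere, hence in $L^1(I_{\delta_2})$. Its argument $\xi-\Im\ell$ tends almost everywhere to $\pi n$, so the limit is real. By the reflection principle, $\Theta$ extends analytically across $I_{\delta_2}$.

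Since $\Gamma=H_1\Psi$, one has $M(z)=z\Psi^*\Psi+z^2\Psi^*R_1(z)\Psi$. As $0$ is not an eigenvalue of $H_1$, the quotient $|\Delta(iy)|/y^m$ tends to $\det(\Psi^*\Psi)>0$. By \eqref{ell}, the order of $\Theta$ at $0$ differs from $m$ by at most $\sigma/2$, and therefore equals $m$. Choose $\delta_1<\delta_2$ such that $\Theta$ has no other zero in $|z|\le\delta_1$. For $0<|\mu|<\delta_1$, \eqref{ell} gives $|\Delta(\mu+iy)|\ge c\,y^{\sigma/2}$ with $c=c(\mu)>0$. Since $\Delta$ is $\sigma$-H\"older continuous, this excludes $\Delta(\mu+i0)=0$. Thus $\N\cap I_{\delta_1}=\{0\}$.

Finally, $\Theta(z)/z^m$ is real and non-zero on $I_{\delta_1}$. So $n$ is almost everywhere constant on each half of $I_{\delta_1}$, and its value on the left exceeds its value on the right by $m$. As $0\le n\le m$, these values are $m$ and $0$.
\end{proof}

The core of the next proof is a local matrix version of the classical argument behind the Helson-Szeg\H o theorem \cite{HS}. For other links between wave operators and weighted bounds for the Cauchy transform, see \cite{LT}.

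\begin{Lemma}\label{close}
One has $\|(W_--W_{1,-})1_{I_\delta}\|\to0$ as $\delta\to0$.
\end{Lemma}

\begin{proof}
Let $\delta<\delta_1/2$, and let $\varphi\in\D$ be supported in $I_\delta$, with $\|\varphi\|=1$. The $\C^m$-valued function $p(\mu):=\phi(\mu)^*\varphi(\mu)$ is H\"older continuous and vanishes near $0$. The constants below do not depend on $\delta$ and $\varphi$.

(a) By Proposition \ref{stat} and \eqref{G}, for $h\in\X$,
$$
\langle(W_{1,-}-W_-)\varphi,h\rangle=\int\langle p(\mu),\Gamma^*R_1(\mu-i0)h\rangle\,\d\mu
=\lim_{y\searrow0}\Big\langle\int R_1(\mu+iy)\Gamma p(\mu)\,\d\mu,h\Big\rangle .
$$
Privalov's theorem then gives $(W_{1,-}-W_-)\varphi=2\pi i\sum_j[Qp_j](H_1)\Gamma e_j$, where $(e_j)$ is the standard basis of $\C^m$. Since $W_-$ and $W_{1,-}$ are isometries,
\begin{equation}\label{iso}
\|(W_{1,-}-W_-)\varphi\|^2=2\Re\langle\varphi,W_{1,-}^*(W_{1,-}-W_-)\varphi\rangle\le4\pi|\langle\varphi,uQp\rangle| .
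\end{equation}

(b) Set $q(\mu):=|\mu|^{1/2}p(\mu)$. We use $u(\lambda)=\lambda f(\lambda)$ and the decomposition
$$
\frac\lambda{\lambda-\mu-i0}=\sgn(\lambda)\frac{|\lambda|^{1/2}|\mu|^{1/2}}{\lambda-\mu-i0}+\sgn(\lambda)\frac{|\lambda|^{1/2}(|\lambda|^{1/2}-|\mu|^{1/2})}{\lambda-\mu},
$$
whose last term has modulus at most $1$. As $\|p\|_{L^1}\le\|\phi\|_{L^2}$, this gives
$$
|\langle\varphi,uQp\rangle|\le\big\||\cdot|^{-1/2}uQq\big\|_{L^2(I_\delta)}+C\|f\|_{L^2(I_\delta)} .
$$
Let $Z(\lambda):=L(\lambda)/\lambda$, which is positive and integrable on $I_{\delta_1}$, and put $\|h\|_Z^2:=\int_{I_{\delta_1}}\langle h(\lambda),Z(\lambda)h(\lambda)\rangle\,\d\lambda$. By \eqref{LB} and Lemma \ref{sector},
\begin{equation}\label{small}
|\langle\varphi,uQp\rangle|\le\varepsilon(\delta)^{1/2}\|Qq\|_Z+C\|f\|_{L^2(I_\delta)} .
\end{equation}

(c) It remains to bound $\|Qq\|_Z$. One has $\|q\|_{L^1}\le C$. Since $M(\mu+i0)p(\mu)=u(\mu)^*\varphi(\mu)$, one also has
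$$
\|q\|_Z^2=\int\big|\Re\langle p(\mu),M(\mu+i0)p(\mu)\rangle\big|\,\d\mu=\int\big|\Re\langle u(\mu)\phi(\mu)^*\varphi(\mu),\varphi(\mu)\rangle\big|\,\d\mu\le1 .
$$
Set $F(z):=M(z)/z$ and $c(z):=\frac1{2\pi i}\int q(\mu)(\mu-z)^{-1}\d\mu$, so that $c(\cdot-i0)=-Qq$ and $c(\cdot+i0)=q-Qq$. The function $\langle c(\bar z),F(z)c(z)\rangle$ is analytic in the upper half-disc of radius $\delta_1$. It is continuous up to the boundary except at $0$, where it is $O(|z|^{\sigma-1})$. On the half-circle it is bounded by $C\|q\|_{L^1}^2$. By Cauchy's theorem,
$$
\Big|\int_{I_{\delta_1}}\big\langle[Qq](\lambda),F(\lambda+i0)[q-Qq](\lambda)\big\rangle\,\d\lambda\Big|\le C .
$$
Lemma \ref{sector} shows that $\Re F=Z$ and $|\Im F|\le Z$ almost everywhere on $I_{\delta_1}$. Taking real parts, we obtain $\|Qq\|_Z^2\le2\|Qq\|_Z\|q\|_Z+C$. Hence $\|Qq\|_Z\le C$, and the statement follows from \eqref{iso} and \eqref{small}.
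\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{sector} the compact set $\N$ is finite. Near one of its points, \eqref{defK} gives
$$
K1_{I_\delta}=K_11_{I_\delta}+(W_--W_{1,-})1_{I_\delta}-T(S-S_1)1_{I_\delta}.
$$
The first term is compact by \eqref{local}. The other two tend to $0$ in norm as $\delta\to0$, by Lemma \ref{close} and \eqref{s}. Away from $\N$, \eqref{local} applies to $K$ itself. Thus $K$ is a norm limit of compact operators.
\end{proof}

\section{Non-compactness, the resonant case}\label{secres}

To prove Theorem \ref{main}(iii) we show that the compactness of $K$ prescribes the rate at which $\Delta$ vanishes. We work in $L^2(\R;\h)$, where $H_0$ is still the multiplication by the variable and $V$, $K$ are extended by $0$. Then $W_\pm$ and $S$ are extended by $1$. We write $\simeq$ for equality modulo compact operators, and set $Y:=S-1$ and
$$
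\widehat K:=W_--1-QY=K-1_{\R\setminus\Lambda}QY .
$$
This operator has the kernel $k$ on $\R\times\Lambda$. The next lemma starts by deriving compactness properties of the type introduced by Enss \cite{Enss}.

\begin{Lemma}\label{limits}
Suppose that $\widehat K\chi$ is compact for some real $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $P_0$ be the orthogonal projection onto $\ker H$. Then, in norm as $z=iy$ and $y\searrow0$,
$$
z\big(R(z)-R_0(z)\big)Q\to-P_0Q,\qquad(1-Q)\,z\big(R(z)-R_0(z)\big)\to-(1-Q)P_0 .
$$
\end{Lemma}

\begin{proof}
One has $W_-\chi\simeq(1-Q+QS)\chi$. Since $W_-$ is an isometry, $\chi(S^*QS-Q)\chi\simeq0$, and thus $\chi[Q,Y]\chi\simeq0$. The operators $[Q,\chi]Y$ and $Y[Q,\chi]$ have square integrable $\K(\h)$-valued kernels. Therefore $[Q,\chi^2Y]\simeq0$. As $W_+-1=(1-Q)Y^*+\widehat KS^*$, we infer that
$$
J:=(W_+-1)\chi^2Q\simeq0,\qquad(W_--1)\chi^2(1-Q)\simeq0 .
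$$
For $\Im z>0$ one has $R_0(z)Q=QR_0(z)Q$. Together with $R(z)W_+=W_+R_0(z)$, this gives
$$
\big(R(z)-R_0(z)\big)\chi^2Q=JR_0(z)Q-R(z)J .
$$
Now $zR(z)\to-P_0$ and $\bar zR_0(\bar z)\to0$ strongly, and $P_0W_+=0$. Hence $z(R(z)-R_0(z))\chi^2Q\to P_0J=-P_0\chi^2Q$ in norm. Since $V$ is compact and $P_0H=0$, one also has in norm
$$
z\big(R(z)-R_0(z)\big)(1-\chi^2)=-zR(z)VR_0(z)(1-\chi^2)\to P_0VH_0^{-1}(1-\chi^2)=-P_0(1-\chi^2).
$$
This proves the first limit. For the second one, replace $(W_+,Q,z)$ by $(W_-,1-Q,\bar z)$ and take adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $K$ be compact and $0\in\N$.

(a) We first check the hypothesis of Lemma \ref{limits}. If $0\in(a,b)$, take $\chi$ supported in $(a,b)$. Then $1_{\R\setminus\Lambda}QY\chi$ has a square integrable $\K(\h)$-valued kernel, and $\widehat K\chi$ is compact.

Suppose instead that $s$ is continuous on $\Lambda$. Then $s-1$ is a uniform limit on $\Lambda$ of polynomials with finite rank coefficients, whose commutators with $T$ have finite rank. So $T$ commutes with $Y$ and $Y^*$ modulo compact operators. Using $Y+Y^*=-Y^*Y$ we get
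$$
1=W_-^*W_-\simeq(1+TY)^*(1+TY)\simeq1-Y^*(T-T^2)Y .
$$
Since $Y^*(T-T^2)Y=(1_{\R\setminus\Lambda}QY)^*(1_{\R\setminus\Lambda}QY)$, the operator $\widehat K$ is compact.

(b) By \eqref{local}, Lemma \ref{limits} also applies to $H_1$, whose kernel is trivial. Let $z=iy$ and
$$
E(z):=z\big(R_1(z)-R(z)\big)=zR_1(z)\Gamma M(z)^{-1}\Gamma^*R_1(z).
$$
Then $E(z)Q\to P_0Q$ and $(1-Q)E(z)\to(1-Q)P_0$ in norm. All these operators have rank at most $m$, so their traces converge as well. With $m_0:=\dim\ker H\le m$ we obtain
$$
z\,\frac{\Delta'(z)}{\Delta(z)}=\Tr E(z)=\Tr\big(E(z)Q\big)+\Tr\big((1-Q)E(z)\big)\to m_0 .
$$
Integrating in $y$ gives $|\Delta(iy)|=y^{m_0+o(1)}$.

(c) Choose $\Psi$ such that $\Psi e_j\in\HL$ for $j\le m_0$. All entries of $M(iy)$ are $O(y^\sigma)$. For $j\le m_0$ and any $l$, the relation $\Gamma=H_1\Psi$ gives
$$
M_{lj}(z)=z\,\langle R_1(\bar z)\Gamma e_l,\Psi e_j\rangle,\qquad M_{jl}(z)=z\,\langle\Psi e_j,R_1(z)\Gamma e_l\rangle .
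$$
The quantity $\|R_1(\pm iy)\Gamma e_l\|^2=y^{-1}\Im M_{ll}(iy)$ is $O(y^{\sigma-1})$. For $l\le m_0$ it is bounded, since $\|R_1(\pm iy)H_1\|\le1$. Hence $|M_{lj}(iy)|\le Cd_ld_j$ for all $l$ and $j$, where $d_j:=y^{1/2}$ for $j\le m_0$ and $d_j:=y^{\sigma/2}$ otherwise. Thus $|\Delta(iy)|\le Cy^{m_0+\sigma(m-m_0)}$. By (b) this forces $m=m_0$, so $0$ is not a resonance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlev}]
By Section \ref{secgen}, $K$ is compact and $\N$ is finite. So the orthogonal complement of the range of $W_-$ is spanned by the eigenfunctions of $H$. By part (a) above, $W_-\simeq1+TY$ is normal modulo compact operators. Hence $W_-W_-^*\simeq W_-^*W_-=1$, and $1+TY$ is Fredholm with the same index as $W_-$.
\end{proof}

\section{Optimality, two examples}\label{secex}

In this section $\Lambda=[-1,1]$, $\h=\C$ and $V=-c\,|w\rangle\langle w|$ with $c>0$. We first show that the condition in Corollary \ref{coromega} is the best possible one. In particular, $K$ need not be compact for $\alpha_0=1/2$.

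\begin{Proposition}\label{ex1}
Let $\omega$ be continuous, concave and non-decreasing on $[0,\infty)$, with $\omega(0)=0$ and $\int_0^1\omega(\tau)^2\tau^{-2}\d\tau=\infty$. Then there is a rank one perturbation with $\alpha_0=1/2$ and $\omega_v\le C\omega$ for which $K$ is not compact.
\end{Proposition}

\begin{proof}
The function $\omega_1(\tau):=\min(\omega(\tau),\sqrt\tau)$ is concave, and its integral still diverges. Indeed, either $\omega_1=\omega$ near $0$, or $\omega_1\ge\sqrt{\tau_n}$ on intervals $[\tau_n,2\tau_n]$ with $\tau_n\to0$, each of which contributes at least $1/2$. Set $w(\lambda):=(1-\lambda)\omega_1(\lambda)$ on $[0,1]$, $w:=0$ on $[-1,0]$, and $c^{-1}:=\int_0^1w(\lambda)^2\lambda^{-1}\d\lambda$. By concavity, $\omega_v\le C\omega_1$. The function $\psi(\lambda):=w(\lambda)/\lambda$ belongs to $L^1\setminus L^2$ and satisfies $H\psi=0$. We conclude by Theorem \ref{main}(iii).
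\end{proof}

The second example shows that Theorem \ref{main}(i), and the equivalence stated at the end of that theorem, fail for every $\alpha_0<1/2$.

\begin{Proposition}\label{ex2}
For each $\alpha_0<1/2$ there are two rank one perturbations of exponent $\alpha_0$ with the same eigenvalues, no resonance, and the same scattering matrix, which is not continuous on $\Lambda$. For the first one $K$ is Hilbert-Schmidt, and for the second one $K$ is not compact.
\end{Proposition}

\begin{proof}
(a) Fix $d>0$ with $\alpha_0(1+2d)\le1/2$. Let $\theta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1+d]$ and to $1$ on $[1+2d,\infty)$. For $j\ge j_0$, with $j_0$ large, set
$$
\nu_j:=\exp(-4^j),\qquad\rho_j:=\nu_j^{1+2d},\qquad\eta_j(\nu):=\theta\big(-4^{-j}\ln|\nu-\nu_j|\big).
$$
Then $\eta_j=1$ on $J_j:=[\nu_j-\rho_j,\nu_j+\rho_j]$, and $\eta_j(\nu)=0$ for $|\nu-\nu_j|\ge\nu_j^{1+d}$. The supports are disjoint intervals in $(0,1/4)$. Let $\eta_0\ge0$ be smooth and positive exactly on $(1/2,1)$, and put
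$$
\eta:=\eta_0+\sum_{j\ge j_0}\eta_j,\qquad w(\nu):=|\nu|^{1/2}\eta(\nu),\qquad c^{-1}:=\int\eta(\nu)^2\,\d\nu .
$$
The second perturbation is obtained by replacing $w$ with $\e^{i\chi}w$, where $\chi(\nu):=\nu/\rho_j$ on the support of $\eta_j$ for $j\ge j_0$, and $\chi:=0$ elsewhere. On the support of $\eta_j$, both $w$ and $\e^{i\chi}w$ are $O(\nu_j^{1/2})$ and their derivatives are $O(\nu_j^{1/2}/\rho_j)$. Since $\nu_j^{1/2}\le\rho_j^{\alpha_0}$, both are $\alpha_0$-H\"older continuous. The two operators $H$ are conjugate by $\e^{i\chi}$, so they have the same eigenvalues, resonances and scattering matrix.

(b) We shall need
\begin{equation}\label{eta}
\int\frac{\eta(\nu)^2}{|\nu|}\,\d\nu<\infty,\qquad\iint\frac{|\eta(\lambda)-\eta(\mu)|^2}{(\lambda-\mu)^2}\,\d\lambda\,\d\mu<\infty .
\end{equation}
The first bound follows from $\sum_j\nu_j^d<\infty$. For the second one, the extension of $\eta_j$ to the plane which is radial about $\nu_j$ has Dirichlet integral $O(4^{-j})$. By the trace inequality, the $H^{1/2}$ seminorm of $\eta_j$ is $O(2^{-j})$, which is summable.

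Let $F(z):=\int\eta(\nu)^2(\nu-z)^{-1}\d\nu$. One can write $\eta_j(\nu)^2=\int_0^\infty1_{|\nu-\nu_j|<r}\,a_j(r)\,\frac{\d r}r$ with $0\le a_j\le C4^{-j}$. The integral $\int_0^\infty\big|\ln|\frac{x-r}{x+r}|\big|\frac{\d r}r$ is finite and independent of $x\ne0$. So the contribution of $\eta_j$ to $\Re F(\mu+i0)$ is $O(4^{-j})$, uniformly in $\mu$. The contribution of $\eta_0$ to $F(\mu+i0)$ is continuous and does not vanish on $\Lambda$. As $\Im F(\mu+i0)=\pi\eta(\mu)^2$, for $j_0$ large we obtain
$$
C^{-1}\le|F(\mu+i0)|\le C\qquad\hbox{for }\mu\in\Lambda\setminus\{0\}.
$$

(c) One has $-c^{-1}+\langle w,R_0(z)w\rangle=zF(z)$, and thus $t(\lambda,\mu,z)=w(\lambda)w(\mu)/(zF(z))$. Hence $\N=\{0\}$, and $\E(0)$ is spanned by $w(\nu)/\nu$, which is square integrable by \eqref{eta}. The scattering matrix $s(\mu)=1-2\pi i\,\eta(\mu)^2/F(\mu+i0)$ equals $1$ for $\mu<0$ and stays away from $1$ at the points $\nu_j$. Writing
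$$
w(\lambda)-w(\mu)=|\mu|^{1/2}\big(\eta(\lambda)-\eta(\mu)\big)+\eta(\lambda)\big(|\lambda|^{1/2}-|\mu|^{1/2}\big),
$$
we find
$$
|k(\lambda,\mu)|\le C\,\frac{|\eta(\lambda)-\eta(\mu)|}{|\lambda-\mu|}+C\,\frac{\eta(\lambda)\eta(\mu)}{|\lambda\mu|^{1/2}} .
$$
By \eqref{eta}, $K$ is Hilbert-Schmidt for the first perturbation.

(d) For the second perturbation, let $\lambda=\nu_j+\rho_jx$ and $\mu=\nu_j+\rho_jy$ with $x,y\in[-1,1]$. As $j\to\infty$, uniformly in $x$ and $y$,
$$
\rho_j\,k(\lambda,\mu)F(\mu+i0)=-\frac{\e^{i(x-y)}(\lambda/\mu)^{1/2}-1}{x-y}\to-\frac{\e^{i(x-y)}-1}{x-y}.
$$
The limit is the kernel of a non-zero operator in $L^2([-1,1])$, and $F$ is bounded. So $\|K1_{J_j}\|$ does not tend to $0$. Since $1_{J_j}\to0$ strongly, $K$ is not compact.
\end{proof}

\end{document}
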